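\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{conjectureg*}{Gromov Conjecture}
\newtheorem*{conjectured*}{Rationality Conjecture}

\begin{document}
\title[Large rationally inessential manifolds]
{Macroscopically large rationally inessential manifolds from surfaces and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Marcinkowski's theorem that in every dimension $n\geq 4$ there are closed manifolds which are rationally inessential and macroscopically large.
Our examples are obtained by surgery on the product of a surface and a torus.
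They are spin, their fundamental groups have finite index in right angled Coxeter groups, and their fundamental classes map to classes of any prescribed finite order.
Largeness is proved directly, from the local homology of a cube complex at one vertex.
The argument also applies to the original examples.
\end{abstract}

\maketitle

\section{Introduction}

A map defined on a metric space is \emph{uniformly cobounded} if the diameters of its fibres have a common finite bound.

\begin{definition}
The macroscopic dimension $\dim_{mc}Z$ of a metric space $Z$ is the least dimension of a simplicial complex that receives a continuous uniformly cobounded map from $Z$.
\end{definition}

Let $M$ be a closed connected $n$-manifold. Lift a Riemannian metric from $M$ to the universal cover $\wt M$. The number $\dim_{mc}\wt M$ is the same for all such metrics, and a triangulation of $\wt M$ shows that it is at most $n$. When it equals $n$, one calls $M$ \textbf{macroscopically large}. Gromov \cite{Gromov} introduced this dimension to describe the effect of positive scalar curvature (PSC) on large scales.

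\begin{conjectureg*}
The universal cover of a closed $n$-manifold with a PSC metric has macroscopic dimension at most $n-2$.
\end{conjectureg*}

Bolotov and Dranishnikov \cite{BD} proved this for spin manifolds under conditions on the fundamental group. A proof in general has recently been announced \cite{OAI}; we do not use it.

Suppose that $M$ is oriented, and let $f\colon M\to B\pi$ classify its universal cover. If $f_*[M]=0$ in $H_n(B\pi;\Z)$, then $f$ deforms into the $(n-1)$-skeleton, and a lift of the deformed map shows that $M$ is not macroscopically large. One calls $M$ \textbf{rationally inessential} if $f_*[M]$ vanishes in $H_n(B\pi;\Q)$, that is, if the integral class has finite order. Dranishnikov characterised largeness in terms of locally finite homology \cite{Dr1,Dr2}, and he proposed the following statement in \cite{Dr2}.

\begin{conjectured*}
No rationally inessential manifold is macroscopically large.
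\end{conjectured*}

Marcinkowski \cite{Mar} disproved it. For all $n\geq4$ and $k\geq2$ he constructed a macroscopically large $n$-manifold $M^n_k$ for which $f_*[M^n_k]$ is $k$-torsion. Its fundamental group is a torsion free subgroup of finite index in a right angled Coxeter group. It can be chosen spin, and then it has no PSC metric.

We give a simpler proof of this result (Theorem~\ref{main} and Corollary~\ref{psc}). In Section~\ref{further} we show that the same proof covers the manifolds of \cite{Mar} themselves.

\medskip
\textbf{Outline of the construction}.
A flag triangulation of the Moore space $S^1\cup_kD^2$ determines a nonpositively curved subcomplex $P$ of a cube. The Leibniz rule gives a class of order $k$ in $H_2(P;\Z)$ which survives in the local homology at a vertex. We represent this class by a surface, multiply by the torus $T^{n-2}$, and correct the fundamental group by surgery. Survival at the vertex forces the resulting manifold to be large.

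The plan of turning torsion in the nerve of a Coxeter group into an alternating cycle, detecting that cycle in one chamber, and finishing by surgery is due to Marcinkowski. We change three things.
First, a direct convexity argument (Lemma~\ref{large}) replaces locally finite homology and Dranishnikov's characterisation.
Second, one tensor product formula (Lemma~\ref{split}) gives both the torsion and the detection, so small covers, characteristic functions and the cancellation computations are not needed.
Third, we find the class in degree two, where every class comes from a surface. Hence we never have to show that a space glued from chambers is a manifold, or to study its tangent bundle.

\section{Preliminaries}

Manifolds are smooth, maps are continuous, and homology has integer coefficients. Simplicial complexes carry the weak topology.

\subsection{A local criterion for macroscopic largeness}

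A finite connected cube complex $X$ is \emph{nonpositively curved} if its universal cover $\wt X$ is CAT(0). We use two properties of such a cover: its balls are convex, and any two points are joined by a unique geodesic segment, which depends continuously on them \cite[II.1.4]{BH}. In particular $\wt X$ is contractible, so $X$ is a classifying space for its fundamental group.

\begin{lemma}\label{large}
Let $X$ be a finite connected nonpositively curved cube complex and let $x\in X$. Let $M$ be a closed connected oriented $n$-manifold, and let $f\colon M\to X$ induce an isomorphism on $\pi_1$. If $f_*[M]$ has nonzero image in $H_n(X,X\setminus x)$, then $M$ is macroscopically large.
\end{lemma}

The lemma also follows from Dranishnikov's characterisation. The direct proof below adapts a standard argument for bounding Urysohn width from below; see \cite[Appendix~1]{Filling} and \cite[Section~2]{BB}. The construction of the map $g$ is a geodesic version of Browder's selection argument \cite{Browder}.

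\begin{proof}
Choose a lift $F\colon\wt M\to\wt X$ of $f$ and a point $\tilde x$ over $x$. Since $f$ is an isomorphism on $\pi_1$, the covering $\wt M\to M$ is the pullback of $\wt X\to X$. Hence $F$ is proper, and over a small neighbourhood of $\tilde x$ it is a copy of $f$ over a neighbourhood of $x$.

Suppose that $\varphi\colon\wt M\to K$ is uniformly cobounded and $\dim K<n$. As $F$ is equivariant and $M$ is compact, there is $R>0$ such that
\begin{equation}\label{fibres}
\varphi(p)=\varphi(q)\quad\Longrightarrow\quad d(F(p),F(q))<R .
\end{equation}
Take a compact $n$-dimensional submanifold $B\subset\wt M$ whose interior contains the compact set $\{p: d(F(p),\tilde x)\leq R\}$. By excision and the hypothesis,
\begin{equation}\label{nonzero}
F_*[B,\partial B]\neq0\quad\text{in } H_n(\wt X,\wt X\setminus\tilde x).
\end{equation}
We restrict $F$ and $\varphi$ to $B$, and replace $K$ by a finite subcomplex containing $\varphi(B)$.

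We claim that there is a map $g\colon K\to\wt X$ with
\begin{equation}\label{close}
d(g\varphi(p),F(p))<R\quad\text{for all }p\in B.
\end{equation}
For $y\in K$ put
$$
Q(y)=\{c\in\wt X:\ d(c,F(p))<R\text{ for all }p\in B\text{ with }\varphi(p)=y\}.
$$
This set is convex, being an intersection of balls, and it is nonempty by \eqref{fibres}. We need $g(y)\in Q(y)$ for all $y$. For $c\in\wt X$ the set $U_c=\{y: c\in Q(y)\}$ is open, because its complement is the $\varphi$-image of the compact set $\{p\in B: d(c,F(p))\geq R\}$. Cover $K$ by $U_{c_1},\dots,U_{c_r}$. Dividing a subordinate partition of unity by its pointwise maximum, we get functions $\rho_i\colon K\to[0,1]$ with $\rho_i=0$ outside $U_{c_i}$ and $\max_i\rho_i\equiv1$.

Start with a constant map $g_0$. Let $g_i(y)$ be the point at the fraction $\rho_i(y)$ of the way along the segment from $g_{i-1}(y)$ to $c_i$. Each $g_i$ is continuous. Given $y$, there is a step with $\rho_i(y)=1$, and then $g_i(y)=c_i\in Q(y)$. Every later step either leaves the point fixed or moves it towards a point of the convex set $Q(y)$. So $g=g_r$ proves the claim.

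By \eqref{close}, the geodesic homotopy from $F$ to $g\varphi$ moves each point by less than $R$. On $\partial B$ it therefore avoids $\tilde x$. After subdividing $K$, we find a subcomplex $K_0$ which contains $\varphi(\partial B)$ and misses $g^{-1}(\tilde x)$. Thus $F$ is homotopic, as a map of pairs, to the composite
$$
(B,\partial B)\xrightarrow{\ \varphi\ }(K,K_0)\xrightarrow{\ g\ }(\wt X,\wt X\setminus\tilde x).
$$
But $H_n(K,K_0)=0$ since $\dim K<n$. This contradicts \eqref{nonzero}.
\end{proof}

\subsection{Subcomplexes of a cube}

Let $L$ be a finite simplicial complex with an ordered vertex set $V$. We count the empty set as a simplex. Define
$$
P_L=\bigcup_{\sigma\in L}[-1,1]^\sigma\times\{-1,1\}^{V\setminus\sigma}\ \subset\ [-1,1]^V .
$$
This is a connected cube complex in which every vertex has link $L$. Let $W_L$ be the right angled Coxeter group generated by one involution for each vertex of $L$, with commutation relations given by the edges. Recall that $L$ is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. Barycentric subdivisions are flag, and so are joins of flag complexes. The following fact is classical; its first part is Gromov's link condition.

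\begin{fact}[{\cite[Section~1.2]{DavisBook}}]\label{flag}
If $L$ is flag, then $P_L$ is nonpositively curved. Its fundamental group is the kernel of the abelianisation $W_L\to\Z_2^V$, a torsion free subgroup of finite index.
\end{fact}

Write $o$ for the vertex $(1,\dots,1)$ of $P_L$.

\begin{lemma}\label{split}
There is a homomorphism $s_*\colon\wt H_{j-1}(L)\to H_j(P_L)$ whose composite with $H_j(P_L)\to H_j(P_L,P_L\setminus o)$ is an isomorphism.
\end{lemma}

This is one summand of a well known decomposition of $H_*(P_L)$; see \cite{DavisHom,BBCG}. We only need the following explicit formula.

\begin{proof}
Let $e$ be the $1$-cell of $[-1,1]$, so that $\partial e=[1]-[-1]$. The cellular chain complex of $[-1,1]^V$ is the tensor product of those of its factors. For $\sigma\in L$ put
$$
s(\sigma)=\bigotimes_{v\in V}a_v,\qquad
a_v=\begin{cases}e&\text{if }v\in\sigma,\\ \partial e&\text{if }v\notin\sigma.\end{cases}
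$$
This is a chain in $P_L$ of degree $|\sigma|$. For $\sigma=\{v_0<\dots<v_{j-1}\}$, the Leibniz rule and $\partial\partial e=0$ give
$$
\partial s(\sigma)=\sum_i(-1)^i\,s(\sigma\setminus v_i).
$$
So $s$ is a chain map from the augmented complex $\wt C_{*-1}(L)$ to $C_*(P_L)$.

Let $P'$ be the union of the cubes of $P_L$ that do not contain $o$. Radial projection from $o$ deformation retracts $P_L\setminus o$ onto $P'$. The cubes $\square_\sigma=[-1,1]^\sigma\times\{1\}^{V\setminus\sigma}$, for $\sigma\in L$, form a basis of $C_*(P_L,P')$, and $s(\sigma)\equiv\square_\sigma$ modulo $C_*(P')$. Hence $\wt C_{*-1}(L)\to C_*(P_L,P')$ is an isomorphism of chain complexes.
\end{proof}

\subsection{Surgery}

We recall the first step of surgery below the middle dimension (compare \cite[Theorem~1.2]{Wall}).

\begin{lemma}\label{surgery}
Let $N$ be a closed spin manifold of dimension $n\geq4$, and let $h\colon N\to X$ be a map to a finite connected complex. Then there are a closed connected spin $n$-manifold $M$ and a map $f\colon M\to X$ such that $f$ is an isomorphism on $\pi_1$ and $f_*[M]=h_*[N]$.
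\end{lemma}

\begin{proof}
By oriented surgeries on $0$-spheres, join the components of $N$ and add one tube for each generator of $\pi_1(X)$. Map the tubes so that the homomorphism on $\pi_1$ becomes surjective. Since $\pi_1(X)$ is finitely presented, the kernel is normally generated by finitely many elements. Represent them by disjoint embedded circles. Their normal bundles are trivial by orientability. Replace a neighbourhood $S^1\times D^{n-1}$ of each circle by $D^2\times S^{n-2}$, using the framing for which the spin structure extends. As $n\geq4$, this divides the fundamental group by exactly the kernel. The circles are null-homotopic in $X$, so the map extends over the traces of all the surgeries. The image of the fundamental class is therefore unchanged.
\end{proof}

\section{Counterexamples}

\subsection{The construction}

Fix $n\geq4$ and $k\geq2$.

\subsubsection{Step 1: A surface}
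Let $L$ be a flag triangulation of the space obtained by attaching a disc to a circle by a map of degree $k$. Then $H_1(L)=\Z_k$. Put $P=P_L$, and let $z\in H_2(P)$ be the image of a generator under $s_*$. Like every two-dimensional integral homology class, $z$ is represented by a map $\Sigma\to P$ from a closed oriented surface, possibly disconnected. (Glue the triangles of a singular cycle along cancelling pairs of edges.)

\subsubsection{Step 2: Product with a torus}
Let $T$ be the $(n-2)$-torus and put
$$
N=\Sigma\times T,\qquad X=P\times T .
$$
The manifold $N$ is spin because both factors are. The product map $h\colon N\to X$ satisfies $h_*[N]=z\times[T]$. We regard each circle factor of $T$ as $P_{S^0}$, the boundary of a square. Then $X=P_{L'}$, where $L'$ is the join of $L$ with $n-2$ copies of $S^0$. The complex $L'$ is flag.

\subsubsection{Step 3: Surgery}
Apply Lemma~\ref{surgery} to $h$. Denote the resulting manifold by $Y^n_k$ and the resulting map by $f\colon Y^n_k\to X$.

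\subsection{$Y^n_k$ contradicts the Rationality Conjecture}

\begin{theorem}\label{main}
For all $n\geq4$ and $k\geq2$, the closed spin $n$-manifold $Y^n_k$ is macroscopically large and rationally inessential. The image of its fundamental class under the classifying map has order exactly $k$. Its fundamental group is a torsion free subgroup of finite index in a right angled Coxeter group.
\end{theorem}

\begin{proof}
Fact~\ref{flag}, applied to $L'$, gives the last assertion and shows that $X$ is nonpositively curved. Thus $f$ classifies the universal cover. We have $f_*[Y^n_k]=z\times[T]$ and $kz=0$, so $Y^n_k$ is rationally inessential.

Pick $t\in T$ and let $x=(o,t)$. The graded group $H_*(T,T\setminus t)$ is a single copy of $\Z$, generated by the image of $[T]$. The K\"unneth formula and Lemma~\ref{split} give
$$
H_n(X,X\setminus x)\cong H_2(P,P\setminus o)\cong\Z_k ,
$$
and they show that $z\times[T]$ maps to a generator. Hence $z\times[T]$ has order exactly $k$, and $Y^n_k$ is macroscopically large by Lemma~\ref{large}.
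\end{proof}

\subsection{$Y^n_k$ and PSC metrics}

The consequence for scalar curvature is obtained as in \cite{Mar}, from the following result.

\begin{theorem}[{\cite[Corollary~4.4]{BD}}]\label{bd}
Let $M$ be a closed spin $n$-manifold with a PSC metric. Suppose that $\pi=\pi_1(M)$ has cohomological dimension at most $n+3$, and that the assembly map $KO_*(B\pi)\to KO_*(C^*_r\pi)$ is injective. Then $\dim_{mc}\wt M\leq n-2$.
\end{theorem}

\begin{corollary}\label{psc}
The manifold $Y^n_k$ carries no PSC metric.
\end{corollary}

\begin{proof}
The group $\pi=\pi_1(X)$ has cohomological dimension at most $\dim X=n+1$. As a subgroup of a Coxeter group it has the Haagerup property \cite{BJS}. It therefore satisfies the Baum--Connes conjecture \cite{HK}, and also its real form \cite{BK}. Since $\pi$ is torsion free, the assembly map in Theorem~\ref{bd} is an isomorphism. A PSC metric would now contradict Theorem~\ref{main}.
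\end{proof}

\section{Further examples}\label{further}

We finish by applying Lemmas~\ref{large} and~\ref{split} to the manifolds of \cite{Mar}. This is not needed for Theorem~\ref{main}.

Let $L$ be any finite flag complex. The universal cover $\wt P_L$ is the Davis complex of $W_L$, and $W_L$ acts on it properly, as the group of all lifts of the sign changes of coordinates \cite[Section~1.2]{DavisBook}. Let $l$ be the word length on $W_L$. Let $\Gamma<W_L$ be a torsion free subgroup of finite index whose elements have even length. Then $X_\Gamma=\Gamma\backslash\wt P_L$ is a finite nonpositively curved cube complex.

The reflection of $[-1,1]$ negates both $e$ and $\partial e$. Hence each $w\in W_L$ multiplies the full preimage of the chain $s(\sigma)$ in $\wt P_L$ by $(-1)^{l(w)}$. This preimage is therefore $\Gamma$-invariant, and it descends to a finite chain $s_\Gamma(\sigma)$ in $X_\Gamma$. Choose a vertex $\tilde o\in\wt P_L$ over $o$, and let $x$ be its image in $X_\Gamma$. The identity $\partial s_\Gamma=s_\Gamma\partial$ is local, so it is inherited from $s$. Also, the cubes at $x$ and their coefficients in $s_\Gamma(\sigma)$ are the same as at $o$. As in Lemma~\ref{split}, the composite
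\begin{equation}\label{splitgamma}
\wt H_{n-1}(L)\xrightarrow{\ (s_\Gamma)_*\ }H_n(X_\Gamma)\longrightarrow H_n(X_\Gamma,X_\Gamma\setminus x)
\end{equation}
is an isomorphism.

\begin{theorem}\label{general}
Let $c\in\wt H_{n-1}(L)$ have finite order $k\geq2$. Let $M$ be a closed connected oriented $n$-manifold with a map $f\colon M\to X_\Gamma$ that is an isomorphism on $\pi_1$ and satisfies $f_*[M]=\pm(s_\Gamma)_*c$. Then $f_*[M]$ has order $k$, and $M$ is macroscopically large.
\end{theorem}

\begin{proof}
By \eqref{splitgamma}, both $f_*[M]$ and its image in $H_n(X_\Gamma,X_\Gamma\setminus x)$ have order $k$. Apply Lemma~\ref{large}.
\end{proof}

To compare with \cite{Mar}, cut every cube along its coordinate hyperplanes. The pieces at $\tilde o$ form the fundamental chamber, which is the cone $C(L)$. For a cycle $S$ in $L$, the cycle $s_\Gamma(S)$ becomes, up to sign, the alternating sum of cones
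$$
\sum_{\Gamma w\in\Gamma\backslash W_L}(-1)^{l(w)}\,w\,C(S).
$$
Both families in \cite{Mar} are defined by representing this sum by a manifold and then making the map an isomorphism on $\pi_1$.

For the manifolds $M(L,S)$ of \cite[Section~4]{Mar}, the class $[S]$ is assumed to be nonzero and of finite order, so Theorem~\ref{general} applies.

For $M^n_k$, the complex $L$ is a flag triangulation of an $n$-sphere with $k$ holes whose oriented boundary spheres are all identified with one sphere $S$. The small cover used there is $X_\Gamma$, where $\Gamma$ is the kernel of a homomorphism $W_L\to\Z_2^{n+1}$ that sends generators to basis vectors and adjacent generators to distinct ones. The elements of $\Gamma$ have even length. The group $\Gamma$ is torsion free, because every finite subgroup of $W_L$ is conjugate into the subgroup generated by a simplex. Finally, $H_n(L,S)\cong\Z$ has a generator with boundary $k[S]$. By the exact sequence of the pair, $[S]$ has order $k$ in $H_{n-1}(L)$. Theorem~\ref{general} shows that $M^n_k$ is macroscopically large and rationally inessential.

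\end{document}
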